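\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{{\bf 1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of irreducible modules of the vertex algebra $V_L^+$ when $L$ is not positive definite}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L$ be a nondegenerate even lattice of finite rank which is not positive definite. We give a short proof of Yamskulna's theorem that the irreducible admissible $V_L^+$-modules are the even and odd parts of the irreducible twisted $V_L$-modules. We first show that the four-point functions of odd vectors are algebraic. We then use them to embed a given $V_L^+$-module in a twisted $V_L$-module. The proof needs no Zhu algebra, and it treats all ranks and signatures at once.
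\end{abstract}
Key Words: Vertex algebra, orbifold, twisted module.

\section{Introduction}

A nondegenerate even lattice $L$ gives rise to a vertex algebra $V_L$, and the isometry $-1$ lifts to an involution $\theta$ of $V_L$ (cf. \cite{b,flm}). The fixed-point sub-algebra $V_L^+$ is a basic example of an orbifold. As for any orbifold, one expects to find its irreducible modules inside the untwisted and twisted modules of the larger algebra.

For positive definite $L$, this was confirmed by Dong and Nagatomo in rank one and by Abe and Dong in general (cf. \cite{dn1,ad}). Jordan \cite{j} treated negative definite lattices of rank one, and Yamskulna \cite{y} settled all lattices that are not positive definite. These proofs are calculations in Zhu algebras. The one in \cite{y} starts from the generators and relations of the Zhu algebra of the Heisenberg orbifold $M(1)^+$ (cf. \cite{dn}) and from the rank one results. It then separates many cases according to the signs of inner products. Tanabe \cite{t} later classified the larger class of irreducible weak modules, by extensive use of computer algebra. The general orbifold theorems of \cite{drx,mc,r} require the weights to be bounded below, so they do not apply to these lattices.

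In this paper, we give a direct proof of the theorem of \cite{y}: if $L$ is not positive definite, then the irreducible admissible $V_L^+$-modules are exactly the modules $V_L^{T_\chi,\pm}$. We use no relations in $M(1)^+$ or $V_L^+$, and no earlier classification of their modules.

The main idea is the following. A $V_L^+$-module assigns a formal correlation function to any four odd vectors, because the product of two odd vectors is even. After its poles are cleared, this function is a power series at $z_1=\cdots=z_4=1$. Grouping the vectors in pairs shows that it is a finite sum of eigenvectors of $z_i\partial_i+z_j\partial_j$, with integer eigenvalues. The pairing is arbitrary, and these six operators span the same space as the four operators $z_i\partial_i$. Hence the function is a finite sum of monomials, each with exponents all in $\Z$ or all in $\frac12+\Z$. The two kinds of monomials produce an untwisted and a twisted module. A vector of negative norm then rules out the untwisted one.

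Section 2 fixes notation and recalls the twisted $V_L$-modules. Section 3 carries out the argument above for any vertex algebra with an involution and an odd Heisenberg vector. Section 4 deduces the classification.

{\bf Acknowledgments:} The modules $\D^r$ of Section 3 are a variant of Li's regular representation \cite{li2} and of its twisted form due to Li and Sun \cite{ls}. The technique closest to Lemmas \ref{four} and \ref{two} is that of Riesen \cite{r}. In his study of $C_2$-quotients of orbifolds, he obtains differential equations by translating invariant groups of fields, and he inserts auxiliary pairs of fields whose leading product is the vacuum. Here these two devices are used with dilations and with matrix coefficients of a module, in order to construct twisted modules.

\section{Preliminaries}
\subsection{Vertex algebras and correlation functions}

First, we fix our conventions on modules. Then we recall two facts about formal series.

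Let $V=\oplus_{n\in\Z}V_n$ be a $\Z$-graded vertex algebra of countable dimension with conformal vector $\omega$. The weights need not be bounded below. Let $\theta$ be an involution of $V$ fixing $\omega$, with eigenspaces $V^{\pm}$. We call $a\in V^+$ {\em even} and $a\in V^-$ {\em odd}, and we write $|a|=0$ and $|a|=1$, respectively. An integer $N\geq0$ is a {\em locality order} for $(a,b)$ if $a_nb=0$ for all $n\geq N$. This condition is symmetric in $a$ and $b$.

\begin{de}
Let $r\in\{0,1\}$. A {\em weak $\theta^r$-twisted $V$-module} is a vector space $U$ with a linear map $a\mapsto Y_U(a,z)=\sum_na_nz^{-n-1}$ such that $Y_U(\1,z)={\rm id}$ and the following holds. If $a,b\in V^+\cup V^-$ have locality order $N$ and $u\in U$, then $Y_U(a,z)u\in z^{r|a|/2}U((z))$ and
\begin{gather}
(z_1-z_2)^NY_U(a,z_1)Y_U(b,z_2)u=(z_1-z_2)^NY_U(b,z_2)Y_U(a,z_1)u,\label{loc}\\
\left[(z_1-z_2)^NY_U(a,z_1)Y_U(b,z_2)u\right]_{z_1=z_2+z_0}=z_0^NY_U(Y(a,z_0)b,z_2)u.\label{ass}
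\end{gather}
It is {\em admissible} if it has a grading $U=\oplus_{n\geq0}U(n)$, with $n\in\Z$ for $r=0$ and $n\in\frac12\Z$ for $r=1$, such that $a_mU(n)\subset U(n+\wt a-m-1)$. When $r=0$ we omit the words ``$\theta^r$-twisted''.
\end{de}

Equations (\ref{loc}) and (\ref{ass}) are a standard equivalent form of the twisted Jacobi identity (cf. \cite{lli,li1}). We will use the usual commutator and iterate formulas, and the following consequence of associativity (cf. \cite[Proposition 4.5.7]{lli}, whose proof also applies to twisted modules):
\begin{equation}\label{span}
a_pb_qu\in{\rm span}\{(a_jb)_lu\mid j\in\Z,\ l\in\tfrac12\Z\}.
\end{equation}

An admissible module $U\neq0$ is {\em irreducible} if its only graded submodules are $0$ and $U$. It then has countable dimension. By Schur's lemma, there is $\Delta\in\C$ such that $L(0)$ acts on $U(n)$ as $\Delta+n$. So every weak submodule is graded, and $U$ is also irreducible as a weak module.

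We set $\cO_n=\C[[z_1-1,\dots,z_n-1]]$ and regard $z_i^{\mu}$, $\mu\in\C$, as an element of $\cO_n$ by the binomial series. We abbreviate
$$a[z]=Y(a,z-1).$$
The next statement is the commutativity and associativity of $V$.

\begin{prop}\label{corr}{\rm\cite[Section 4.5]{fbz}}
Let $\lambda\in V^*$ and $a^1,\dots,a^n,v\in V$. Let $N_{ij}$ and $K_i$ be locality orders for $(a^i,a^j)$ and $(a^i,v)$. Then
$$\prod_{i<j}(z_i-z_j)^{N_{ij}}\prod_i(z_i-1)^{K_i}\ \lambda(a^1[z_1]\cdots a^n[z_n]v)\in\cO_n.$$
Thus $\lambda(a^1[z_1]\cdots a^n[z_n]v)$ is an expansion of an element of the fraction field of $\cO_n$, which we denote by the same symbol. This element does not depend on the order of the factors $a^i[z_i]$. Substituting $z_1=z_2+x$ and expanding in $x$ replaces $a^1[z_1]a^2[z_2]$ by $(Y(a^1,x)a^2)[z_2]$.
\end{prop}

Let $\xi_i=z_i\,\partial/\partial z_i$, acting on $\cO_n$.

\begin{lem}\label{euler}
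Let $S$ be a finite spanning set of $\C\xi_1+\cdots+\C\xi_n$. Suppose that, for each $\xi\in S$, the series $P\in\cO_n$ is a finite sum of eigenvectors of $\xi$. Then $P$ is a finite linear combination of the linearly independent monomials $z^{\mu}=z_1^{\mu_1}\cdots z_n^{\mu_n}$.
\end{lem}
\begin{proof}
The operators in $S$ commute, so $P$ is a finite sum of joint eigenvectors of $S$, and hence of $\xi_1,\dots,\xi_n$. If $\xi_if=\mu_if$ for all $i$, then $z^{-\mu}f$ is constant. Distinct monomials have distinct joint eigenvalues.
\end{proof}

\subsection{The vertex algebra $V_L$ and its twisted modules}

Let $L$ be a nondegenerate even lattice of rank $d\geq1$ and let $\h=\C\otimes_\Z L$. Choose a bimultiplicative map $\epsilon:L\times L\to\{\pm1\}$ with $\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{\<\alpha,\beta\>}$. The vertex algebra $V_L=M(1)\otimes\C[L]$ of \cite{b,flm} is generated by the Heisenberg vectors $\beta(-1)\1$, $\beta\in\h$, and the vectors $e^\alpha$, $\alpha\in L$. We have $\wt e^\alpha=\frac12\<\alpha,\alpha\>$ and
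\begin{equation}\label{ope}
Y(e^\alpha,z)e^\beta\in\epsilon(\alpha,\beta)z^{\<\alpha,\beta\>}\left(e^{\alpha+\beta}+zV_L[[z]]\right).
\end{equation}
The involution $\theta$ is given by $\beta(-1)\1\mapsto-\beta(-1)\1$ and $e^\alpha\mapsto e^{-\alpha}$.

Let $\hat L=\{e_\alpha,\kappa e_\alpha\mid\alpha\in L\}$ be the central extension of $L$ by $\<\kappa\>\cong\{\pm1\}$ with cocycle $\epsilon$, and let $K=\{e_\alpha^{-1}e_{-\alpha}\mid\alpha\in L\}$. We consider only those modules $T$ of the finite group $\hat L/K$ on which $\kappa$ acts as $-1$. The irreducible ones are determined by their central characters $\chi$, and they are denoted by $T_\chi$.

Let $M(1)(\theta)$ be the Fock space of the operators $\beta(n)$, $\beta\in\h$, $n\in\frac12+\Z$, where $[\beta(m),\gamma(n)]=m\<\beta,\gamma\>\delta_{m+n,0}$. It is a $\theta$-twisted $M(1)$-module of lowest weight $d/16$. With sums over positive $n\in\frac12+\Z$, we set
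\begin{gather*}
E^-_\alpha(z)=\exp\Big(\sum_n\frac{\alpha(-n)}{n}z^n\Big),\qquad
E^+_\alpha(z)=\exp\Big(-\sum_n\frac{\alpha(n)}{n}z^{-n}\Big),\\
\Gamma_\alpha(z)=2^{-\<\alpha,\alpha\>}z^{-\<\alpha,\alpha\>/2}E_\alpha^-(z)E_\alpha^+(z).
\end{gather*}
By \cite[Theorem 9.5.3]{flm}, $V_L^T=M(1)(\theta)\otimes T$ is an admissible $\theta$-twisted $V_L$-module with $Y(e^\alpha,z)=\Gamma_\alpha(z)\otimes e_\alpha$. It is the direct sum of the $V_L^+$-modules $V_L^{T,\pm}=M(1)(\theta)^\pm\otimes T$. Here the sign records the parity of the number of creation operators.

The following facts are known (cf. \cite{d,dlin}). For completeness we include the standard proof, whose first part follows \cite[Section 4.2]{bk}.

\begin{prop}\label{tw}\ \
\begin{enumerate}
\item The irreducible admissible $\theta$-twisted $V_L$-modules are the $V_L^{T_\chi}$.
\item The $V_L^+$-modules $V_L^{T_\chi,\pm}$ are irreducible and pairwise inequivalent.
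\end{enumerate}
\end{prop}
\begin{proof}
1. Let $U$ be an admissible $\theta$-twisted $V_L$-module. Its grading is bounded below, so $U=M(1)(\theta)\otimes T$ as a twisted $M(1)$-module, where $T$ is the space killed by all $\beta(n)$ with $n>0$ (cf. \cite[Theorem 1.7.3]{flm}). We have $[\beta(n),Y_U(e^\alpha,z)]=\<\beta,\alpha\>z^nY_U(e^\alpha,z)$. Therefore $E^-_\alpha(z)^{-1}Y_U(e^\alpha,z)E^+_\alpha(z)^{-1}$ commutes with every $\beta(n)$, and
$$Y_U(e^\alpha,z)=\Gamma_\alpha(z)\otimes B_\alpha$$
for a series $B_\alpha$ of operators on $T$. Since $L(0)$ is a scalar on $T$, comparing weights shows that $B_\alpha$ is independent of $z$.

The substitution $z^{1/2}\mapsto-z^{1/2}$ replaces $\alpha$ by $-\alpha$ in both $Y_U(e^\alpha,z)$ and $\Gamma_\alpha(z)$, so $B_{-\alpha}=B_\alpha$. Next,
$$E^+_\alpha(z_1)E^-_\beta(z_2)=\left(\frac{z_1^{1/2}-z_2^{1/2}}{z_1^{1/2}+z_2^{1/2}}\right)^{\<\alpha,\beta\>}E^-_\beta(z_2)E^+_\alpha(z_1),$$
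and at $z_1=z_2+z_0$ the scalar factor begins with $(z_0/4z_2)^{\<\alpha,\beta\>}$. By (\ref{ope}), the lowest power of $z_0$ in (\ref{ass}) gives $B_\alpha B_\beta=\epsilon(\alpha,\beta)B_{\alpha+\beta}$. Thus $T$ is an $\hat L/K$-module and $U\cong V_L^T$. The same description applies to the submodules of $U$, so $U$ is irreducible exactly when $T$ is.

2. Let $0\neq u\in V_L^{T_\chi,\pm}$. By 1.\ and (\ref{span}), the vectors $v_nu$ span $V_L^{T_\chi}$. Those with $v$ odd lie in $V_L^{T_\chi,\mp}$, so those with $v$ even span $V_L^{T_\chi,\pm}$. This proves irreducibility. In the same way, $M(1)(\theta)^\pm$ are irreducible $M(1)^+$-modules.

The two signs are distinguished by the lowest weights $d/16$ and $d/16+1/2$. By Schur's lemma, an isomorphism between two modules of the same sign has the form $1\otimes f$. It commutes with $Y(e^\alpha+e^{-\alpha},z)=(\Gamma_\alpha(z)+\Gamma_{-\alpha}(z))\otimes e_\alpha$. For $\alpha\neq0$, the weight-preserving coefficient of the first factor multiplies $1$ and $\alpha(-\frac12)1$ by the nonzero numbers $2^{1-\<\alpha,\alpha\>}$ and $2^{1-\<\alpha,\alpha\>}(1-2\<\alpha,\alpha\>)$. So $f$ commutes with every $e_\alpha$, and the central characters agree.
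\end{proof}

\section{Embedding of irreducible admissible $V^+$-modules in twisted $V$-modules}

We will first construct an untwisted and a twisted $V$-module inside the dual space $V^*$. Next, we will show that the matrix coefficients of a $V^+$-module lie in their sum.

In this section, {\em $V$ and $\theta$ are as in Subsection 2.1, and there is an odd vector $h$ of weight one with $Y(h,x)h\in x^{-2}\1+V[[x]]$.} Then
\begin{equation}\label{heis}
[h_p,h_q]=p\,\delta_{p+q,0}
\end{equation}
on every weak $\theta^r$-twisted module. In particular $v=h_1h_{-1}v-h_{-1}h_1v$ for $v\in V$. So $V^\pm$ is spanned by the vectors $h_nv$ with $v\in V^\mp$.

For $r\in\Z/2\Z$, we set
$$\R^r=z^{r/2}\,\C[z,z^{-1},(z-1)^{-1}]\subset\C((z-1)).$$
Note that $\R^0\cap\R^1=0$. For $f\in\R^r$, let $\iota f\in z^{r/2}\C((z))$ be its expansion at $z=0$. We say that $f$ has {\em growth at most $k$} if it is $O(|z|^{-k})$ at $0$ and $O(|z|^k)$ at $\infty$.

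\begin{de}
Let $r\in\{0,1\}$ and $\lambda\in V^*$. A vector $a\in V^+\cup V^-$ is {\em $r$-tame} for $\lambda$ if there is an integer $k$ such that, for every $v\in V$, the series $\lambda(a[z]v)$ lies in $\R^{r|a|}$ and has growth at most $k$. We denote by $\D^r$ the space of those $\lambda$ for which every odd vector is $r$-tame.
\end{de}

\begin{prop}\label{reg}
If $\lambda\in\D^r$, then every even vector is also $r$-tame for $\lambda$. The formula
\begin{equation}\label{act}
(Y_\D(a,z)\lambda)(v)=\iota\,\lambda(a[z]v)
\end{equation}
makes $\D^r$ a weak $\theta^r$-twisted $V$-module.
\end{prop}
\begin{proof}
Let $a,b$ be $r$-tame for $\lambda$ with bound $k$, and let $v\in V$. Let $N$ be a locality order for $(a,b)$, and let $l$ be one for both $(a,v)$ and $(b,v)$. Consider
$$Q=(z_1-z_2)^N(z_1-1)^l(z_2-1)^l\lambda(a[z_1]b[z_2]v)\in\cO_2.$$
The coefficient of any power of $z_2-1$ in $Q$ is a finite sum of terms $c(z_1)\lambda(a[z_1]v')$, where $c$ is a polynomial of degree at most $N+l$. This coefficient lies in $\R^{r|a|}$ and has no pole at $1$. So it is a linear combination of the $z_1^\mu$ with $\mu\in\frac{r|a|}{2}+\Z$ and $-k\leq\mu\leq k+N+l$. The same holds with $(a,z_1)$ and $(b,z_2)$ interchanged. By Lemma \ref{euler}, $Q$ is a finite combination of monomials with exponents in these ranges. Hence there is a finite sum
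\begin{equation}\label{sep}
(z_1-z_2)^N\lambda(a[z_1]b[z_2]v)=\sum_if_i(z_1)g_i(z_2),
\end{equation}
where $f_i\in\R^{r|a|}$ and $g_i\in\R^{r|b|}$ have growth at most $k+N$. This bound does not depend on $v$. We now expand (\ref{sep}) in two ways.

First, Proposition \ref{corr} gives
\begin{equation}\label{it}
z_0^N\lambda\big((Y(a,z_0)b)[z]v\big)=\sum_if_i(z+z_0)g_i(z).
\end{equation}
The coefficient of $z_0^j$ lies in $\R^{r(|a|+|b|)}$ and has growth at most $2(k+N)+j$. So every $a_nb$ is $r$-tame for $\lambda$. Since $V^+$ is spanned by products of odd vectors, the first assertion follows.

Second, let $\lambda\in\D^r$. By tameness, $Y_\D(b,z)\lambda\in z^{r|b|/2}V^*((z))$. The series $\lambda(b[z_2]a[z_1]v)$ is the expansion of $(z_1-z_2)^{-N}\sum_if_i(z_1)g_i(z_2)$ in powers of $z_1-1$. We apply $\iota$ in $z_2$ to its coefficients. Because $(z_1-z_2)^{-N}$ is regular at $(1,0)$, the expansions at $z_1=1$ and at $z_2=0$ commute, and we obtain
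$$(Y_\D(b,z_2)\lambda)(a[z_1]v)=(z_1-z_2)^{-N}\sum_if_i(z_1)\,\iota g_i(z_2).$$
Here $(z_1-z_2)^{-N}$ is expanded in nonnegative powers of $z_2$. The coefficient of $z_2^\nu$ lies in $\R^{r|a|}$, and its growth is bounded in terms of $k$, $N$ and $\nu$ only. Hence all coefficients of $Y_\D(b,z_2)\lambda$ belong to $\D^r$. Applying $\iota$ in $z_1$, we get
$$(z_1-z_2)^N(Y_\D(a,z_1)Y_\D(b,z_2)\lambda)(v)=\sum_i\iota f_i(z_1)\,\iota g_i(z_2).$$
The opposite order of the two operators gives the same right side, which proves (\ref{loc}). Comparison with (\ref{it}) proves (\ref{ass}). Finally, $Y_\D(\1,z)={\rm id}$ by (\ref{act}).
\end{proof}

Next, let $M$ be an irreducible admissible $V^+$-module, graded so that $M(0)\neq0$. Choose $w\in M(0)$ and a functional $w'$ on $M$ such that $\<w',w\>=1$ and $w'$ vanishes on $M(n)$ for $n>0$. For $m\in M$, define $\varphi_m\in V^*$ by
$$\varphi_m(v)=\<w',Y_M(v,1)m\>\ \text{ for }v\in V^+,\qquad\varphi_m(V^-)=0.$$
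We write $\varphi=\varphi_w$.

Let $u,v\in V^+$ be homogeneous, with locality order $N$. By (\ref{loc}) and the grading, $(z_1-z_2)^N\<w',Y_M(u,z_1)Y_M(v,z_2)m\>$ is a Laurent polynomial. Putting $z_2=1$ in (\ref{loc}) and (\ref{ass}), we find
\begin{equation}\label{hom}
\varphi_m(u[z]v)\in\R^0,\qquad\iota\,\varphi_m(u[z]v)=\sum_n\varphi_{u_nm}(v)z^{-n-1}.
\end{equation}
This also holds for odd $v$, when both sides vanish.

By Taylor's formula, $\varphi(v[z]\1)=\<w',Y_M(v,z)w\>$. So Proposition \ref{corr} and (\ref{ass}) identify $\varphi(u[z_1]v[z_2]\1)$ with the rational function $\<w',Y_M(u,z_1)Y_M(v,z_2)w\>$. Since $w$ has the lowest degree, neither $z^{\wt u}Y_M(u,z)w$ nor $z^{\wt v}Y_M(v,z)w$ contains negative powers of $z$. By (\ref{loc}), it follows that
\begin{equation}\label{even}
z_1^{\wt u}z_2^{\wt v}\varphi(u[z_1]v[z_2]\1)=\frac{q(z_1,z_2)}{(z_1-z_2)^N},
\end{equation}
where $q$ is a homogeneous polynomial of degree $N$.

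The following lemma is the key step.

\begin{lem}\label{four}
Let $a^1,\dots,a^4$ be homogeneous odd vectors with locality orders $N_{ij}$. Then
$$P=\prod_iz_i^{\wt a^i}\prod_{i<j}(z_i-z_j)^{N_{ij}}\ \varphi(a^1[z_1]a^2[z_2]a^3[z_3]a^4[z_4]\1)\in\cO_4$$
is a finite linear combination of monomials $z^\mu$ such that
\begin{equation}\label{exp}
\mu_i+\mu_j\in N_{ij}+\Z_{\geq0}\ \ (i<j),\qquad\sum_i\mu_i=\sum_{i<j}N_{ij}.
\end{equation}
In each such monomial, the four exponents lie all in $\Z$ or all in $\frac12+\Z$.
\end{lem}
\begin{proof}
The change of variables $z_1=(1+x)z_2$, $z_3=(1+y)z_4$ identifies $\cO_4$ with $\C[[x,y,z_2-1,z_4-1]]$. In the new variables, $\xi_1+\xi_2$ and $\xi_3+\xi_4$ become $z_2\,\partial/\partial z_2$ and $z_4\,\partial/\partial z_4$. The vectors $u^i=a^1_{-i-1}a^2$ and $v^j=a^3_{-j-1}a^4$ are even, of weights $\wt a^1+\wt a^2+i$ and $\wt a^3+\wt a^4+j$. By Proposition \ref{corr},
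$$P=z_2^{N_{12}}z_4^{N_{34}}\,C\sum_{i,j}x^{i+N_{12}}y^{j+N_{34}}\,z_2^{\wt u^i}z_4^{\wt v^j}\varphi(u^i[z_2]v^j[z_4]\1),$$
where $i\geq-N_{12}$, $j\geq-N_{34}$ and
$$C=(1+x)^{\wt a^1}(1+y)^{\wt a^3}\prod_{s\leq2<t}(z_s-z_t)^{N_{st}}.$$
As a series in $x,y$, the factor $C$ has coefficients that are homogeneous polynomials in $z_2,z_4$ of degree $N'=N_{13}+N_{14}+N_{23}+N_{24}$.

By (\ref{even}), the coefficient of any monomial in $x,y$ in $z_2^{-N_{12}}z_4^{-N_{34}}P$ is homogeneous of degree $N'$ and is a polynomial in $z_2,z_4$ divided by a power of $z_2-z_4$. It is also a power series in $z_2-1,z_4-1$, so the denominator cancels. Hence
$$P=\sum_{n=0}^{N'}z_2^{N_{12}+n}z_4^{N_{34}+N'-n}P_n(x,y),\qquad P_n\in\C[[x,y]].$$
Thus $P$ is a finite sum of eigenvectors of $\xi_1+\xi_2$ with eigenvalues in $N_{12}+\Z_{\geq0}$. Moreover, $(\xi_1+\cdots+\xi_4)P=(\sum_{i<j}N_{ij})P$.

Reordering the four vectors changes $P$ only by a sign. So the corresponding statement holds for every $\xi_i+\xi_j$. For distinct $i,j,l$ we have
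$$2\xi_i=(\xi_i+\xi_j)+(\xi_i+\xi_l)-(\xi_j+\xi_l).$$
Therefore Lemma \ref{euler} applies, and it gives (\ref{exp}). The same identity shows that $2\mu_i\in\Z$. The last assertion follows because $\mu_i+\mu_j\in\Z$.
\end{proof}

We now take $a^3=a^4=h$. This will give information on two odd vectors.

\begin{lem}\label{two}
For odd $a,b$, we have $\varphi(a[z]b)=f^0_{a,b}(z)+f^1_{a,b}(z)$, where $f^r_{a,b}\in\R^r$ has growth bounded independently of $b$.
\end{lem}
\begin{proof}
We may assume that $a$ and $b$ are homogeneous. Let $N$, $A$, $B$ be locality orders for $(a,b)$, $(a,h)$, $(b,h)$. We apply Lemma \ref{four} to $a,b,h,h$ with $N_{34}=2$, and we write $P=\sum c_\mu z^\mu$. The constant term of $x^2Y(h,x)h$ is $\1$. So putting $z_4=z_3$ gives
$$\sum_\mu c_\mu z_1^{\mu_1}z_2^{\mu_2}z_3^{\mu_3+\mu_4}=z_3^2(z_1-z_3)^{2A}(z_2-z_3)^{2B}\,p(z_1,z_2),$$
where $p=z_1^{\wt a}z_2^{\wt b}(z_1-z_2)^N\varphi(a[z_1]b[z_2]\1)$. Comparing the highest and the lowest powers of $z_3$, we obtain
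$$p=\sum_{\mu_3+\mu_4=2+2A+2B}c_\mu z_1^{\mu_1}z_2^{\mu_2},\qquad
z_1^{2A}z_2^{2B}\,p=\sum_{\mu_3+\mu_4=2}c_\mu z_1^{\mu_1}z_2^{\mu_2}.$$
In the first sum, (\ref{exp}) gives $\mu_1+\mu_2=N$ and
$$2\mu_2=(\mu_2+\mu_3)+(\mu_2+\mu_4)-(\mu_3+\mu_4)\geq-2A-2.$$
In the second sum, it gives $2\mu_1\geq2A-2$ in the same way. Hence the exponents of $z_1$ in $p$ lie in $\frac12\Z$, between $-A-1$ and $N+A+1$. Now
$$\varphi(a[z]b)=z^{-\wt a}(z-1)^{-N}p(z,1).$$
Separating the integer exponents from the others, we obtain $f^0_{a,b}$ and $f^1_{a,b}$. Both have growth at most $A+1+|\wt a|$.
\end{proof}

\begin{lem}\label{split}
We have $\varphi\in\D^0+\D^1$.
\end{lem}
\begin{proof}
It suffices to find functionals $\varphi^0,\varphi^1$ on $V^+$ such that
\begin{equation}\label{goal}
\varphi^r(a[z]b)=f^r_{a,b}(z)\quad\text{for all odd }a,b.
\end{equation}
Indeed, extend them by zero on $V^-$. Then $\varphi^r\in\D^r$ by Lemma \ref{two}, and $\varphi=\varphi^0+\varphi^1$ because the vectors $a_nb$ span $V^+$.

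By Lemma \ref{four},
$$(z_3-z_4)^2\varphi(a[z_1]b[z_2]h[z_3]h[z_4]\1)=F^0+F^1,$$
where $F^r$ is $(z_1z_2z_3z_4)^{r/2}$ times a Laurent polynomial divided by powers of the differences $z_i-z_j$ other than $z_3-z_4$. At $z_2=1$, $z_4=z_3$, the left side becomes $\varphi(a[z_1]b)$. Since $z_1^{1/2}$ is not a rational function, it follows that
\begin{equation}\label{Fr}
F^r(z_1,1,z_3,z_3)=f^r_{a,b}(z_1).
\end{equation}

For $v\in V^+$, set $H_v=(z_3-z_4)^2\varphi(h[z_3]h[z_4]v)$. Expanding in $x$, we have
$$(F^0+F^1)(1+x,1,z_3,z_4)=\sum_nH_{a_nb}(z_3,z_4)\,x^{-n-1}.$$
The coefficients of $F^r(1+x,1,z_3,z_4)$ lie in the space $\cS^r$ spanned by the products $f(z_3)g(z_4)$ with $f,g\in\R^r$, and $\cS^0\cap\cS^1=0$. So every $H_v$ has a unique decomposition $H^0_v+H^1_v$ with $H_v^r\in\cS^r$, and $H^r_v$ is linear in $v$. Putting $z_4=z_3$ and using (\ref{Fr}), we get
$$f^r_{a,b}(1+x)=\sum_nH^r_{a_nb}(z_3,z_3)\,x^{-n-1}.$$
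Thus $H^r_v(z_3,z_3)$ is a constant for every $v\in V^+$. Defining $\varphi^r(v)$ to be this constant gives (\ref{goal}).
\end{proof}

\begin{thm}\label{embed}
Every irreducible admissible $V^+$-module $M$ is isomorphic to a $V^+$-submodule of an irreducible admissible $\theta^r$-twisted $V$-module, for $r=0$ or $r=1$.
\end{thm}
\begin{proof}
A functional in $\D^0\cap\D^1$ kills every $h_nv$, so it is zero. On $\D^0\oplus\D^1\subset V^*$, the even vectors act by (\ref{act}). By (\ref{hom}), if $\varphi_m$ lies in this space and $u\in V^+$, then $\varphi_{u_nm}=u_n\varphi_m$ lies in it as well. Since $w$ generates $M$, Lemma \ref{split} shows that $m\mapsto\varphi_m$ is a $V^+$-homomorphism from $M$ to $\D^0\oplus\D^1$. It is nonzero, because $\varphi_w(\1)=1$. As $M$ is irreducible, one of the two components is injective. So we may regard $M$ as a $V^+$-submodule of $\D^r$ for some $r$.

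Let $M'$ be the span of the vectors $a_pm$ with $a$ odd and $m\in M$. By (\ref{span}), the modes of even vectors preserve $M'$, and those of odd vectors map $M'$ into $M$. So $U=M+M'$ is the twisted submodule generated by $M$. If $\Delta$ is the lowest weight of $M$, then $L(0)$ is semisimple on $U$. Its eigenvalues lie in $\Delta+\Z$ for $r=0$ and in $\Delta+\frac12\Z$ for $r=1$.

Suppose that $u\in U$ has weight $\Delta+j$ with $j<-1$. Then $u\in M'$. For $p=1-r/2$, the vectors $h_pu$ and $h_{-p}u$ lie in $M$ and have weights below $\Delta$, so they vanish. By (\ref{heis}), $u=0$. Hence $U$ is admissible.

Finally, choose a submodule $U'\subset U$ that is maximal subject to $U'\cap M=0$. Any larger submodule contains $M$, and so it equals $U$. Thus $U/U'$ is irreducible and admissible, and $M$ embeds in it.
\end{proof}

\section{Classification of irreducible admissible $V_L^+$-modules when $L$ is not positive definite}

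We will rule out the case $r=0$ of Theorem \ref{embed} and then read off the classification. In this section, {\em $L$ is a nondegenerate even lattice of finite rank which is negative definite or indefinite.}

\begin{lem}\label{none}
The vertex algebra $V_L$ has no nonzero admissible untwisted module.
\end{lem}
\begin{proof}
Choose $\alpha\in L$ with $\<\alpha,\alpha\>=-2k<0$. Set $a=e^\alpha$, $b=e^{-\alpha}$ and $l=-2k-1$. By (\ref{ope}), $a_lb=\pm\1$. Let $u$ be a vector of the lowest degree in an admissible module. Since $a$ and $b$ have weight $-k$, their modes $a_j$ and $b_j$ lower the degree for $j\geq-1$, and so they kill $u$. The iterate formula gives
$$\pm u=(a_lb)_{-1}u=\sum_{j\geq0}(-1)^j\binom lj\left(a_{l-j}b_{j-1}-(-1)^lb_{l-1-j}a_j\right)u=0.$$
Hence the module is zero.
\end{proof}

\begin{thm}\label{main}{\rm\cite{y}}
The modules $V_L^{T_\chi,+}$ and $V_L^{T_\chi,-}$, where $\chi$ runs over the central characters of $\hat L/K$ with $\chi(\kappa)=-1$, form a complete list of inequivalent irreducible admissible $V_L^+$-modules.
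\end{thm}
\begin{proof}
These modules are irreducible and inequivalent by Proposition \ref{tw}. Let $M$ be any irreducible admissible $V_L^+$-module. Choose $\beta\in\h$ with $\<\beta,\beta\>=1$. Then $h=\beta(-1)\1$ satisfies the hypothesis of Section 3. By Theorem \ref{embed} and Lemma \ref{none}, $M$ embeds in an irreducible admissible $\theta$-twisted $V_L$-module. By Proposition \ref{tw}, this module is $V_L^{T_\chi,+}\oplus V_L^{T_\chi,-}$ for some $\chi$. Both summands are irreducible, so $M$ is isomorphic to one of them.
\end{proof}

\begin{rem}
Theorem \ref{embed} also applies to $M(1)$, and to $V_L$ when $L$ is positive definite. So it gives a new proof that every irreducible admissible module of these orbifolds occurs in an irreducible untwisted or twisted module (cf. \cite{dn,dn1,ad}). Admissibility is used in (\ref{even}), and the argument does not recover Tanabe's theorem on arbitrary irreducible weak modules.
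\end{rem}

\end{document}
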